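\documentclass[fontsize=11pt,toc=bib]{scrartcl}
\usepackage[a4paper,margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathsf{H}_{E_6}}
\newcommand{\X}{\mathcal{X}^{1/3}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\LARGE The generalized double affine Hecke algebra of type $\tilde E_6$,\\
its trace, and its cluster embedding}
\author{Claude}
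\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Dal Martello and Mazzocco embedded the universal generalized double affine Hecke algebra (GDAHA) of type $\tilde E_6$ into $3\times3$ matrices over a quantum cluster torus. Their proof checks the relations by computer and deduces injectivity from the theory of quantized del Pezzo surfaces. We give a short proof that needs neither. The relations follow from one change of basis. Injectivity follows because the constant term of the matrix trace specializes to three times the regular character of a plane crystallographic group. The argument also produces a basis of the algebra.
\end{abstract}

\begin{center}\small
\textbf{\textsf{Keywords}}\hspace{.5em}Generalized double affine Hecke algebras, quantum tori, traces, PBW bases.
\end{center}

\tableofcontents

\section{Introduction}

Etingof, Oblomkov and Rains \cite{EOR} attached an algebra to each of the diagrams $\tilde D_4,\tilde E_6,\tilde E_7,\tilde E_8$ by deforming the relations of a plane crystallographic group. We are concerned with $\tilde E_6$, whose group is $\ZZ_3\ltimes\ZZ^2$.

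Let $\kk$ be the ring of complex Laurent polynomials in seven variables $\lambda$ and $t_i^{(j)}$, for $i=1,2,3$ and $j=1,2$, and put $t_i^{(3)}:=1/(t_i^{(1)}t_i^{(2)})$. The \emph{universal GDAHA} $\HH$ is the $\kk$-algebra with generators $J_1,J_2,J_3$ and relations
\begin{equation}\label{eq:H}
\big(J_i-t_i^{(1)}\big)\big(J_i-t_i^{(2)}\big)\big(J_i-t_i^{(3)}\big)=0,\quad i=1,2,3;\qquad J_1J_2J_3=\lambda .
\end{equation}

After Mazzocco's work on $\tilde D_4$ \cite{M}, Dal Martello and Mazzocco \cite{DM} represented $\HH$ in the quantum Fock--Goncharov coordinates of the three-holed sphere. These are the eight vertices of the quiver
\begin{equation}\label{eq:quiver}
Z_t\longrightarrow\{Z_{C1},Z_{Y2},Z_{Y3}\}\longrightarrow Z_b\longrightarrow\{Z_{C2},Z_{C3},Z_{Y1}\}\longrightarrow Z_t ,
\end{equation}
where each displayed arrow stands for three, and $Z_t,Z_b$ are called $Z^{(t)}_{111},Z^{(b)}_{111}$ in \cite{DM}. Let $\X$ be the quantum torus over $\CC[q^{\pm1/18}]$ generated by the $Z_\alpha^{\pm1/3}$. Generators not joined by an arrow commute. An arrow $Z_\alpha\to Z_{\alpha'}$ imposes $Z_\alpha^{1/3}Z_{\alpha'}^{1/3}=q^{2/9}Z_{\alpha'}^{1/3}Z_\alpha^{1/3}$, so that $Z_\alpha Z_{\alpha'}=q^2Z_{\alpha'}Z_\alpha$.

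One reads off \eqref{eq:quiver} that $Z_t^{1/3}Z_b^{1/3}$ is central, as is the product of two cube roots taken one from each pair of braces. With $\Delta(a,b):=(a^{2/3}b^{1/3},\,a^{-1/3}b^{1/3},\,a^{-1/3}b^{-2/3})$, we thus obtain three triples of central monomials, each with product $1$:
\begin{equation}\label{eq:cyr}
\begin{aligned}
(c_1,c_2,c_3)&:=\Delta(Z_{C2}Z_{Y3}Z_tZ_b,\;Z_{C1}Z_{C3}),\\
(y_3,y_2,y_1)&:=\Delta(Z_{Y2}Z_{C3}Z_tZ_b,\;Z_{Y1}Z_{Y3}),\\
(r_1,r_2,r_3)&:=\Delta(Z_{Y1}Z_{C1}Z_tZ_b,\;Z_{Y2}Z_{C2}).
\end{aligned}
\end{equation}
Our purpose is an elementary proof of the main theorem of \cite{DM}.

\begin{theorem}[{\cite[Theorems 1.2 and 4.4]{DM}}]\label{thm:main}
Let $\overline C,\overline Y\in\Mat_3(\X)$ be given by \eqref{eq:CY}, and let $\overline R:=q^{2/3}(\overline C\,\overline Y)^{-1}$. The three matrices lie in $\SL_3(\X)$, in the sense that each is conjugate to a triangular matrix whose diagonal entries are central with product $1$. They satisfy
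\begin{equation}\label{eq:rel}
\prod_{j=1}^3(\overline C-c_j)=\prod_{j=1}^3(\overline Y-y_j)=\prod_{j=1}^3(\overline R-r_j)=0,\qquad \overline C\,\overline Y\,\overline R=q^{2/3}.
\end{equation}
The assignment
\begin{equation}\label{eq:map}
(J_1,J_2,J_3)\mapsto(\overline C,\overline Y,\overline R),\qquad
\big(t_1^{(j)},t_2^{(j)},t_3^{(j)}\big)\mapsto(c_j,y_j,r_j),\qquad \lambda\mapsto q^{2/3}
\end{equation}
extends to an injective homomorphism $\HH\to\Mat_3(\X)$.
\end{theorem}

In \cite{DM} our $\lambda$ is written $q^{-1/3}$, so the last assignment appears there as $q\to q^{-2}$. One exponent of $q$ in $\overline Y$ is misprinted in the arXiv text of \cite{DM}. We correct it, and show in Appendix \ref{app:misprint} that a correction is necessary.

The original proof verifies \eqref{eq:rel} in Mathematica. For injectivity it invokes the simplicity of the GDAHA at generic parameters. This is derived from a Morita equivalence with the spherical subalgebra and a description of its associated graded algebra as a twisted homogeneous coordinate ring, results taken from the computer-assisted part of \cite{EOR}. A direct proof by means of a PBW basis is announced in a footnote of \cite{DM}; we are not aware that it has appeared.

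The proof below quotes no theorem and has three steps. A unitriangular matrix depending on a single variable makes $\overline R$ triangular, which gives \eqref{eq:rel}. Moving inverse generators to the right shows that $\HH$ is spanned by an explicit family of words. Finally, the images of these words are independent, because their Gram matrix for the trace form becomes $3$ times the identity when the $t_i^{(j)}$ are specialized to the cube roots of unity.

Several ingredients have precedents. The invariant flag of $\overline R$ is suggested by the framed local systems of Fock and Goncharov \cite{FG}; the quantum changes of basis within a triangle are studied in any rank by Chekhov and Shapiro \cite{CS}. Spanning the algebra by shortest words, and testing their independence near the group algebra, is the strategy of Etingof and Rains \cite{ER} and of \cite[\S5]{EOR}. Quadratic rewriting rules appear in \cite[\S8]{EOR}, and the $\lambda^3$-commuting translations and the constant term trace in \cite[\S4.1]{EOR}. Specializing a Gram determinant is a classical device for finite Hecke algebras \cite[Chapter 7]{GP}. What we add is the explicit triangularization, and the observation that the trace of the cluster representation specializes to a multiple of the regular character. The flatness theorems of \cite{EOR,ER} are then not needed: freeness of $\HH$ over $\kk$ comes out of the proof.

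The three steps occupy one section each.

In Section \ref{sec:triple}, we prove the relations and place the matrices over a quantum $2$-torus.

In Section \ref{sec:words}, we construct the spanning words and tell them apart by motions of the plane.

In Section \ref{sec:trace}, we compute the specialized trace and complete the proof of Theorem \ref{thm:main}.

The proof does not depend on the appendices. Appendix \ref{app:misprint} discusses the misprint, while Appendix \ref{app:functor} removes the computer from the construction of the functor in \cite[Theorem 1.1]{DM} as well.

\section{The matrix triple}\label{sec:triple}

In this section, we show that \eqref{eq:map} defines a homomorphism. Pulling the central monomials \eqref{eq:cyr} out of their entries, the matrices of \cite[Theorem 4.4]{DM} are
\begin{equation}\label{eq:CY}
\overline C=\begin{pmatrix}c_1&\overline C_{12}&\overline C_{13}\\0&c_2&\overline C_{23}\\0&0&c_3\end{pmatrix},\qquad
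\overline Y=\begin{pmatrix}y_1&0&0\\\overline Y_{21}&y_2&0\\\overline Y_{31}&\overline Y_{32}&y_3\end{pmatrix},
\end{equation}
with
\begin{align*}
\overline C_{12}&=-c_2\big(q^{1/3}+(1+q^{-1}Z_{C2})Z_t+Z_{C2}Z_tZ_b\big),\\
\overline C_{13}&=c_3\big(q^{1/3}+Z_{C1}+Z_{C1}(q^{5/3}+q^{2/3}Z_{C2})Z_t\big),\\
\overline C_{23}&=-c_3\big(1+q^{-1/3}Z_{C1}\big),\\
\overline Y_{21}&=y_2\big(q^{-1/3}+Z_{Y1}^{-1}\big),\\
\overline Y_{31}&=y_2Z_{C3}\big(1+q^{1/3}Z_{Y1}^{-1}+(q+Z_{Y2})Z_b\big),\\
\overline Y_{32}&=y_2Z_{C3}\big(q^{1/3}+(q^{4/3}+q^{1/3}Z_{Y2})Z_b+Z_{Y2}Z_tZ_b\big).
\end{align*}

\subsection{Triangular forms}

We write $\lambda=q^{2/3}$ in $\X$ and absorb the powers of $q$ into the variables:
\[
\begin{aligned}
x&:=q^{-1/3}Z_{C1},&\quad u&:=q^{-1}Z_{C2},&\quad z&:=q^{1/3}Z_{C3},&\quad \tau&:=q^{-1/3}Z_t,\\
w&:=q^{1/3}Z_{Y1}^{-1},& v&:=q^{-1}Z_{Y2},& s&:=q^{1/3}Z_{Y3},& \beta&:=qZ_b.
\end{aligned}
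\]
The variables $x,u,z,w,v,s$ commute with each other, the elements $xz$ and $\kappa:=\tau\beta=\beta\tau$ are central, and
\[
\tau x=q^2x\tau,\qquad u\tau=q^2\tau u.
\]
From \eqref{eq:cyr} we have $c_3y_2r_1=Z_{Y1}Z_{C3}^{-1}$, and the ratios of consecutive entries of $\Delta(a,b)$ are $a$ and $b$. Therefore
\begin{gather}
\frac{c_1}{c_2}=us\kappa,\qquad \frac{c_2}{c_3}=xz,\qquad \frac{y_1}{y_2}=ws^{-1},\qquad \frac{y_3}{y_2}=zv\kappa,\label{eq:ratios}\\
\frac{\lambda}{c_3y_2}\big(r_1^{-1},\,r_2^{-1},\,r_3^{-1}\big)=\big(zw,\;xz\kappa,\;q^2uv\,xz\kappa\big).\label{eq:r}
\end{gather}
Let $C,Y,R$ be obtained from $\overline C,\overline Y,\overline R$ by the conjugation $M\mapsto D^{-1}MD$, where $D:=\diag(q^{1/3},1,1)$. Setting $f:=1+\tau+u\tau$ and $g:=1+\beta+v\beta$, substitution gives $C=c_3A$ and $Y=y_2B$, with
\begin{equation}\label{eq:AB}
A=\begin{pmatrix}xz\,us\kappa&-xz(f+u\kappa)&1+fx\\0&xz&-1-x\\0&0&1\end{pmatrix},\quad
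B=\begin{pmatrix}ws^{-1}&0&0\\1+w&1&0\\z(g+w)&z(g+v\kappa)&zv\kappa\end{pmatrix}.
\end{equation}
The only reordering occurs in $A_{13}$, where $q^2x(1+u)\tau=(1+u)\tau x$.

\begin{proposition}\label{prop:triangular}
Let
\[
P:=\begin{pmatrix}1&0&0\\-1&1&0\\1&-1-\tau^{-1}&1\end{pmatrix},\qquad\text{so that}\qquad
P^{-1}=\begin{pmatrix}1&0&0\\1&1&0\\\tau^{-1}&1+\tau^{-1}&1\end{pmatrix}.
\]
Then $P^{-1}RP$ is upper triangular with diagonal $(r_1,r_2,r_3)$, and relations \eqref{eq:rel} hold.
\end{proposition}

\begin{proof}
Put $h:=z(1+\beta)$. Since $\kappa\tau^{-1}=\beta$,
\[
BP=N\diag(w,1,zv\kappa),\qquad N:=\begin{pmatrix}s^{-1}&0&0\\1&1&0\\z&h&1\end{pmatrix}.
\]
Since $xz$ is central and $f\beta=\beta+\kappa+u\kappa$,
\[
AN=\begin{pmatrix}z&h+xz(\beta+\kappa)&1+fx\\-z&-h-xz\beta&-1-x\\z&h&1\end{pmatrix}.
\]
The first two rows add up to $(0,\,xz\kappa,\,(\tau+u\tau)x)$, which is the second row of $P^{-1}AN$. The last two add up to $(0,\,-xz\beta,\,-x)$. The third row of $P^{-1}AN$ is $\tau^{-1}$ times the former sum plus the latter, namely
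\[
(0,\,0,\,\tau^{-1}u\tau x)=(0,\,0,\,q^2ux).
\]
Hence $P^{-1}ABP$ is upper triangular with diagonal \eqref{eq:r}. As $R=\lambda(c_3y_2AB)^{-1}$, the first claim follows.

If $M$ is upper triangular with central diagonal $(d_1,d_2,d_3)$, then $M-d_j$ sends the span of the first $j$ coordinate columns into the span of the first $j-1$. Thus $\prod_j(M-d_j)=0$. The same holds for lower triangular matrices, by reversing the order of the basis. This proves the three cubic relations, and the last relation is the definition of $\overline R$.
\end{proof}

\subsection{Reduction to a quantum 2-torus}

\begin{lemma}\label{lem:torus}
The map $\kk\to\X$ given by \eqref{eq:map} is injective, and the monomials $x^m\tau^n$, $m,n\in\ZZ$, are linearly independent over $\kk$. Their $\kk$-span $\T$ is a subalgebra, and $C,Y,R,P\in\GL_3(\T)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the multiplicative group generated by $\lambda,c_1,c_2,y_1,y_2,r_1,r_2$. By \eqref{eq:ratios} and \eqref{eq:r}, it contains $\kappa$, $xz$, $zw$, $ws^{-1}$, $us$ and $zv$. Consequently,
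\begin{equation}\label{eq:cosets}
w,s,v\in\Lambda x,\qquad z,u\in\Lambda x^{-1},\qquad\beta\in\Lambda\tau^{-1}.
\end{equation}
The exponent vectors, with respect to the $Z_\alpha$, of the eight monomials $c_1,c_2,y_1,y_2,r_1,r_2,x,\tau$ therefore span $\mathbb Q^8$, and so they are linearly independent. Since ordered monomials form a basis of $\X$ over $\CC[q^{\pm1/18}]$, the first sentence follows.

The span $\T$ is a subalgebra because $\tau x=\lambda^3x\tau$. By \eqref{eq:cosets}, it contains the entries of $C,Y,P$. These matrices are triangular with units of $\kk$ on the diagonal, so they are invertible over $\T$, and so is $R$.
\end{proof}

We have thus obtained a $\kk$-algebra homomorphism
\[
\rho:\HH\to\Mat_3(\T),\qquad (J_1,J_2,J_3)\mapsto(C,Y,R),
\]
which is conjugate to \eqref{eq:map}. It remains to prove that $\rho$ is injective.

\section{Words and plane motions}\label{sec:words}

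In this section, we work in $\HH$ alone and read the indices of the generators modulo $3$. The cubic relations expand to
\[
J_i^3-a_iJ_i^2+b_iJ_i-1=0,\qquad a_i:=\sum_{j=1}^3t_i^{(j)},\quad b_i:=\sum_{j=1}^3 1/t_i^{(j)}.
\]
In particular, $J_i$ is invertible. By a \emph{word} we mean a word in the positive letters $J_i$ and the negative letters $J_i^{-1}$.

\subsection{Standard words}

\begin{definition}
Let $S_{i,m}:=J_{i+m}\cdots J_{i+2}J_{i+1}$, with $S_{i,0}$ the empty word. A word is \emph{standard} if it has the form $S_{i,m}S_{j,n}^{-1}$ for some $m,n\ge0$ and $i\not\equiv j \pmod 3$.
\end{definition}

\begin{lemma}\label{lem:span}
The standard words span $\HH$ over $\kk$.
\end{lemma}

\begin{proof}
Besides the cancellations $J_i^{\pm1}J_i^{\mp1}=1$, relations \eqref{eq:H} give the shortening rules
\begin{equation}\label{eq:short}
\begin{aligned}
J_i^2&=J_i^{-1}+a_iJ_i-b_i,&\qquad J_iJ_{i+1}&=\lambda J_{i+2}^{-1},\\
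J_i^{-2}&=J_i+b_iJ_i^{-1}-a_i,& J_{i+1}^{-1}J_i^{-1}&=\lambda^{-1}J_{i+2}.
\end{aligned}
\end{equation}
Multiply the rule for $J_i^2$ by $J_{i+1}$ on the right, and the rule for $J_i^{-2}$ by $J_{i+1}^{-1}$ on the left. This yields the exchange rules
\begin{equation}\label{eq:swap}
\begin{aligned}
J_i^{-1}J_{i+1}&=\lambda\,J_iJ_{i+2}^{-1}-\lambda a_iJ_{i+2}^{-1}+b_iJ_{i+1},\\
J_{i+1}^{-1}J_i&=\lambda^{-1}J_{i+2}J_i^{-1}-\lambda^{-1}b_iJ_{i+2}+a_iJ_{i+1}^{-1}.
\end{aligned}
\end{equation}
Apply any rule inside a word. Each resulting word is either shorter, or has the same length and fewer pairs consisting of a negative letter somewhere to the left of a positive one. So the rewriting terminates.

Consider a word to which no rule applies. Its positive letters precede its negative ones. Any two adjacent positive letters have the form $J_{i+1}J_i$, any two adjacent negative ones have the form $J_i^{-1}J_{i+1}^{-1}$, and nothing cancels where the two parts meet. Such a word is standard.
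\end{proof}

\subsection{The crystallographic specialization}

Let $\omega:=e^{2\pi\sqrt{-1}/3}$, and let $\mathfrak p\subset\kk$ be the ideal generated by all $t_i^{(j)}-\omega^j$. Then $\mathsf H_0:=\HH/\mathfrak p\HH$ is an algebra over $\kk/\mathfrak p=\CC[\lambda^{\pm1}]$, in which $a_i=b_i=0$ and $J_i^3=1$.

The rotations of the complex plane
\[
\gamma_i(\zeta):=\omega\zeta+\omega^i,\qquad i=1,2,3,
\]
satisfy $\gamma_i^3=\gamma_1\gamma_2\gamma_3=\mathrm{id}$, because $1+\omega+\omega^2=0$. The \emph{motion} of a word is the affine map obtained by substituting $\gamma_i$ for $J_i$.

\begin{lemma}\label{lem:motions}
Distinct standard words have distinct motions. Any two words with the same motion are equal in $\mathsf H_0$ up to a power of $\lambda$.
\end{lemma}

\begin{proof}
By induction on $m$, the motion of $S_{i,m}$ is $\zeta\mapsto\omega^m(\zeta+m\omega^i)$. The motion of $S_{i,m}S_{j,n}^{-1}$ therefore sends $0$ to
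\[
m\,\omega^{i+m}+n\,(-\omega^{j+m}).
\]
For $i\not\equiv j$, the numbers $\omega^{i+m}$ and $-\omega^{j+m}$ are adjacent sixth roots of unity, and only the first is a cube root of unity. The sixth roots cut the plane into six cones that meet only along their boundary rays. Hence the displayed point determines both of its summands. These determine $m$ and $n$, then $i$ if $m>0$, and $j$ if $n>0$. So they determine the word.

In $\mathsf H_0$, each rule in \eqref{eq:short} and \eqref{eq:swap} replaces a word by a single word times a power of $\lambda$. It preserves the motion, since the $\gamma_i$ satisfy the relations of $\mathsf H_0$ with $\lambda=1$. Thus every word equals a power of $\lambda$ times the unique standard word with the same motion.
\end{proof}

\section{The GDAHA trace}\label{sec:trace}

In this section, we prove injectivity. The only properties of $C,Y,R$ we use, beyond the relations, are their triangular forms over $\T$.

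For $M\in\Mat_3(\T)$, let $\tr M\in\kk$ be the coefficient of $x^0\tau^0$ in $M_{11}+M_{22}+M_{33}$. A product of two monomials of $\T$ has a nonzero constant term only if they are mutually inverse up to a scalar, in which case they commute. Hence $\tr(MM')=\tr(M'M)$.

The $\kk$-linear map $\chi:=\tr\circ\rho$ is therefore invariant under conjugation. It satisfies $\chi(1)=3$, and the triangular forms of $C,Y,R$ give
\[
\chi(J_i)=a_i,\qquad\chi(J_i^{-1})=b_i.
\]
Reducing modulo $\mathfrak p$, we obtain a conjugation invariant $\CC[\lambda^{\pm1}]$-linear map
\[
\chi_0:\mathsf H_0\to\CC[\lambda^{\pm1}],\qquad\chi_0(1)=3,\quad\chi_0(J_i^{\pm1})=0.
\]

\begin{lemma}\label{lem:regular}
If the motion of a word $W$ is not the identity, then $\chi_0(W)=0$.
\end{lemma}

\begin{proof}
Put $p:=1-\omega$, so that $\ZZ[\omega]/(p)=\ZZ/3\ZZ$. Each $\gamma_i$ acts on this quotient by adding $1$. The motion of $W$ is thus
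\[
\zeta\mapsto\omega^d\zeta+\xi,\qquad d\in\{0,\pm1\},\quad\xi\in d+p\ZZ[\omega].
\]

\emph{Translations.} The motions of $X_1:=J_1J_2^{-1}$ and $X_2:=J_1^{-1}J_2$ are the translations by $\omega p$ and $-p$, which form a $\ZZ$-basis of $p\ZZ[\omega]$. If $d=0$, by Lemma \ref{lem:motions} we may assume that $W=X_1^mX_2^n$ with $(m,n)\neq(0,0)$. In $\mathsf H_0$ we have $J_1^3=J_2^3=1$ and $(J_1J_2)^3=\lambda^3$, whence
\[
X_1X_2X_1^{-1}X_2^{-1}=J_1J_2^{-1}J_1^{-1}J_2^{2}J_1^{-1}J_2^{-1}J_1=J_1(J_1J_2)^{-3}J_1^2=\lambda^{-3}.
\]
Conjugating $W$ by $X_1$ and by $X_2$ gives $\chi_0(W)=\lambda^{-3n}\chi_0(W)=\lambda^{3m}\chi_0(W)$. As $\CC[\lambda^{\pm1}]$ is a domain, $\chi_0(W)=0$.

\emph{Rotations.} Let $d=1$. The translation by any $\eta\in p\ZZ[\omega]$ is the motion of a word, and conjugating by it replaces $\xi$ with $\xi+p\eta$. The set $1+p\ZZ[\omega]$ consists of three classes modulo $p^2$. They are represented by $1,\omega,\omega^2$, whose differences are units times $p$. So some conjugate of $W$ has motion $\gamma_i$. By Lemma \ref{lem:motions}, $W$ is conjugate in $\mathsf H_0$ to $\lambda^eJ_i$ for some $e\in\ZZ$. If $d=-1$, the same argument applied to $W^{-1}$ makes $W$ conjugate to some $\lambda^eJ_i^{-1}$. In both cases $\chi_0(W)=0$.
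\end{proof}

Together with Proposition \ref{prop:triangular}, the following statement completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:basis}
The images of the standard words under $\rho$ are linearly independent over $\kk$. Consequently, $\rho$ is injective and the standard words form a $\kk$-basis of $\HH$.
\end{theorem}

\begin{proof}
Let $W_1,\dots,W_\ell$ be distinct standard words, and suppose that $\sum_m k_m\,\rho(W_m)=0$ with $k_m\in\kk$. Multiplying by $\rho(W_n^{-1})$ and applying $\tr$, we get
\[
\sum_m k_m\,G_{mn}=0\quad\text{for all }n,\qquad G_{mn}:=\chi(W_mW_n^{-1})\in\kk.
\]
By Lemmas \ref{lem:motions} and \ref{lem:regular}, $G_{mn}\equiv3\delta_{mn}$ modulo $\mathfrak p$. Hence $\det G\ne0$, and all $k_m$ vanish because $\kk$ is a domain. The consequences follow from Lemma \ref{lem:span}.
\end{proof}

\appendix

\section{The entry \texorpdfstring{$\overline Y_{21}$}{Y21}}\label{app:misprint}

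In this appendix, we account for the single difference between \eqref{eq:CY} and the arXiv text of \cite[Theorem 4.4]{DM}. That text gives $\overline Y_{21}=y_2(q^{1/3}+Z_{Y1}^{-1})$, whereas we have $q^{-1/3}$ in place of $q^{1/3}$.

Our value agrees with \cite[Appendix A]{DM}, where $\overline R_{21}=-(1+w)\overline R_{11}$. Indeed, this is the relation between $R_{21}$ and $R_{11}$ that follows from \eqref{eq:AB}. We make no other use of the expanded entries listed there, since the definition $\overline R=q^{2/3}(\overline C\,\overline Y)^{-1}$ given in \cite{DM} suffices.

The printed value violates the third cubic relation. It replaces $Y$ by $Y+\epsilon E_{21}$, where $E_{21}$ is the matrix unit and $\epsilon:=y_2(\lambda-1)$. Work modulo $\mathfrak p$, and put $M:=CY$ and $M':=M+\epsilon\,CE_{21}$. We have $M^3=\lambda^3$, and the cubic relation for the printed matrices would give $(M')^3=\lambda^3$ too. But $C_{12}$ has constant term $-c_2$, so
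\[
\tr\big(M((M')^3-M^3)\big)\equiv3\epsilon\tr(M^3CE_{21})=-3\epsilon\lambda^3c_2\not\equiv0\pmod{\epsilon^2}.
\]

\section{The functor from type \texorpdfstring{$\tilde D_4$}{D4}}\label{app:functor}

In this appendix, we treat the other construction of $\tilde E_6$-representations in \cite{DM}, whose third cubic relation is also checked there by computer. The construction is theirs, and combines the middle convolution in the form of \cite{DR} with Killing's factorization. Only the verification differs.

Fix $q,t_1,\dots,t_4\in\CC^*$, put $\theta:=t_1t_2t_3$, and choose roots $q^{1/6}$ and $\theta^{1/3}$. The algebra $H_{D_4}(t,q)$ has generators $K_1,\dots,K_4$ and relations $(K_i-t_i)(K_i-t_i^{-1})=0$ and $K_1K_2K_3K_4=q^{-1/2}$. Let $H_{E_6}(\tilde t,q)$ be the specialization of $\HH$ at $\lambda=q^{-1/3}$ and at the three triples of roots
\[
(1,1,1),\qquad\theta^{2/3}\big(t_1^{-2},t_2^{-2},t_3^{-2}\big),\qquad q^{-1/3}\theta^{-2/3}\big(1,\;q^{1/2}\theta t_4,\;q^{1/2}\theta t_4^{-1}\big).
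\]

\begin{theorem}[{\cite[Theorem 1.1]{DM}}]
Put $N_i:=t_i^{-1}K_i$. The assignment $V\mapsto E:=\bigoplus_{i=1}^3(N_i-1)V$ underlies a functor from $H_{D_4}(t,q)$-modules to $H_{E_6}(\tilde t,q)$-modules.
\end{theorem}

\begin{proof}
Let $\sigma:E\to V$ add the three components. Let $R_i$ be the operator on $E$ that adds $(N_i-1)\sigma(\mathbf v)$ to the $i$-th component of $\mathbf v$. Then $\sigma R_i=N_i\sigma$, and $R_i$ is the identity on $\ker\sigma$.

Since $N_i$ acts on $(N_i-1)V$ as $t_i^{-2}$, the vector $\mathbf v'=R_1R_2R_3\mathbf v$ satisfies
\[
v_i'-(N_i-1)\sum_{j>i}v_j'=t_i^{-2}v_i+(N_i-1)\sum_{j<i}v_j.
\]
Write this as $U^{-1}\mathbf v'=L\mathbf v$. Then $R_1R_2R_3=UL$, where $U$ is block upper unitriangular and $L$ is block lower triangular with diagonal $(t_1^{-2},t_2^{-2},t_3^{-2})$.

The operator $\Pi:=(UL)^{-1}$ is the identity on $\ker\sigma$, and $\sigma\Pi=(N_1N_2N_3)^{-1}\sigma=q^{1/2}\theta K_4\,\sigma$. So the image of $(\Pi-q^{1/2}\theta t_4)(\Pi-q^{1/2}\theta t_4^{-1})$ lies in $\ker\sigma$, where $\Pi-1$ vanishes. It follows that
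\[
J_1\mapsto U,\qquad J_2\mapsto\theta^{2/3}L,\qquad J_3\mapsto q^{-1/3}\theta^{-2/3}\Pi
\]
respects all relations of $H_{E_6}(\tilde t,q)$. A module homomorphism $V\to V'$, applied componentwise, intertwines $U$ and $L$ with their counterparts for $V'$. This defines the functor on arrows.
\end{proof}

\end{document}
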